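\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\ve}{\varepsilon}
\newcommand{\bP}{\overline{\Phi}}

\begin{document}
\begin{frontmatter}

\title{A short proof of self-normalized Cram\'er type moderate deviations for stationary sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cut a stationary sequence into $k=\lfloor n/m\rfloor$ blocks of length $m$, and let $W_n^\circ$ be the self-normalized sum of the block sums. We give a short proof of the Cram\'er type expansion for $\PP(W_n^\circ\geq x)$ due to Fan, Grama, Liu and Shao, under the same assumptions and with a smaller error term. No moderate deviation theorem or Berry--Esseen theorem is invoked. Apart from elementary facts, the proof uses only Esseen's smoothing inequality and the Azuma--Hoeffding inequality.
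\end{abstract}

\begin{keyword}
self-normalized sums; stationary sequences; moderate deviations; change of measure
\MSC primary 60F10; 60G10; secondary 60G42
\end{keyword}
\end{frontmatter}

\section{Introduction}

Consider centered random variables $X_1,X_2,\dots$ with partial sums $S_n$, and write $\bP=1-\Phi$ for the standard normal tail. For i.i.d.\ variables with variance $\sigma^2>0$ and an exponential moment, Cram\'er \cite{C38} showed that $\PP(S_n\geq x\sigma\sqrt n)/\bP(x)\to1$ uniformly for $0\leq x=o(n^{1/6})$. Much less integrability is needed for the self-normalized sum $W_n=S_n/(\sum_{i\leq n}X_i^2)^{1/2}$. By the work of Shao \cite{S99} and of Jing, Shao and Wang \cite{JSW03}, a moment of order $2+\rho$, $\rho\in(0,1]$, suffices for
\[
\Big|\ln\frac{\PP(W_n\geq x)}{\bP(x)}\Big|=O\Big(\frac{(1+x)^{2+\rho}}{n^{\rho/2}}\Big),\qquad 0\leq x=o(\sqrt n).
\]

For dependent variables one normalizes by the squares of block sums. Results under mixing or functional dependence were obtained by Chen, Shao, Wu and Xu \cite{CSWX16}, Fan \cite{F18}, and Gao, Shao and Shi \cite{GSS22}. Jirak \cite{J26} treats a bias-corrected statistic under functional dependence. Fan, Grama, Liu and Shao \cite[Theorem 2.1]{FGLS20} proved an expansion for general stationary sequences, under assumptions on conditional moments alone.

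Their proof is a reduction to their moderate deviation theorem for self-normalized martingales \cite{FGLS19}, which was later extended by Fan and Shao \cite{FS23}. Most of the difficulty lies in that theorem. It needs a Berry--Esseen bound for a conjugate martingale with fluctuating conditional variances, as well as self-normalized exponential inequalities for large values of the denominator. The reduction also calls on the maximal inequality of Peligrad, Utev and Wu \cite{PUW07}.

Our purpose is to prove the theorem of \cite{FGLS20} directly, without quoting any of these results. Three observations make the proof short.
\begin{enumerate}
\item The assumptions make \emph{each} conditional variance nearly constant, whereas \cite{FGLS20} applies a theorem designed for the case where only their sum is. This property survives the change of measure. Normal approximation then follows from a one-step recursion for the characteristic function.
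\item On each thin slice of values of the denominator, the change of measure can be tuned to produce the whole factor $e^{-x^2/2}$. Chebyshev's inequality is then enough to sum over the atypical slices, however large the denominator.
\item Centering the blocks changes both numerator and denominator by small \emph{additive} amounts. If the martingale estimate allows an additive margin, the return to the stationary sequence takes a few lines.
\end{enumerate}
The same argument covers $\rho<1$ and $\rho=1$, and $x\leq1$ and $x\geq1$.

The individual devices are known. The change of measure and its moment expansions are those of \cite{FGLS19}, which builds on Grama and Haeusler \cite{GH00} and on \cite{S99,JSW03}. The last two papers also use the linearization $2U\leq 1+U^2$ of the denominator. Slicing is a standard tool for self-normalized sums (see \cite{S97,DLS09}), and the Fourier recursion is classical for martingales with constant conditional variances. Lemma \ref{drift} is a non-maximal form of the inequality of \cite{PUW07}, and our proof of it uses the dyadic idea of \cite{PU05,PUW07}.

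Section \ref{sec2} contains the statements, Section \ref{sec3} an application, and Section \ref{sec4} the proofs. In Sections \ref{sec2} and \ref{sec4}, $c$ and $C$ are positive absolute constants, $C$ may change from line to line, and $O(a)$ is a possibly random quantity of modulus at most $Ca$ almost surely. The functions $t|\ln t|$ and $t|\ln t|^{1/2}$ are taken to vanish at $t=0$.

\section{Main results}\label{sec2}

We work in the setting of \cite{FGLS20}. Let $T$ be an invertible, bimeasurable, measure preserving map of $(\Omega,\FF,\PP)$. Let $\FF_0\subseteq T^{-1}\FF_0$ be a sub-$\sigma$-field and $X_0$ a centered $\FF_0$-measurable variable. Put $\FF_i=T^{-i}\FF_0$, $X_i=X_0\circ T^i$ and $S_l=X_1+\dots+X_l$. For integers $1\leq m\leq n$, where $m$ may depend on $n$, put $k=\lfloor n/m\rfloor$ and
\[
S_j^\circ=S_{jm}-S_{(j-1)m},\qquad
W_n^\circ=\frac{\sum_{j=1}^kS_j^\circ}{\big(\sum_{j=1}^k(S_j^\circ)^2\big)^{1/2}}.
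\]
The value assigned to $0/0$ plays no role. Given $\rho\in(0,1]$ and $\sigma>0$, define
\begin{align*}
\ve_m&=\frac{\big\|\EE[|S_m|^{2+\rho}|\FF_0]\big\|_\infty^{1/\rho}}{n^{1/2}m^{1/\rho}\sigma^{1+2/\rho}},\qquad
\gamma_m=\frac1{\sigma\sqrt m}\sum_{j=1}^\infty\frac{\|\EE[S_{mj}|\FF_0]\|_\infty}{j^{3/2}},\\
\delta_m^2&=\frac{\|\EE[S_m|\FF_0]\|_\infty^2}{m\sigma^2}+\Big\|\frac{\EE[S_m^2|\FF_0]}{m\sigma^2}-1\Big\|_\infty,\\
\tau_m&=\ve_m^{\rho/2}+\delta_m^2|\ln\delta_m|+\gamma_m|\ln\gamma_m|^{1/2}.
\end{align*}
We prove the following non-asymptotic bound.

\begin{theorem}\label{main}
There are absolute constants $c,C>0$ with the following property. If $x\geq0$ and $\max\{(1+x)^\rho\ve_m^\rho,\,\delta_m,\,\gamma_m\}\leq c$, then, for either sign,
\begin{equation}\label{bound}
\Big|\ln\frac{\PP(\pm W_n^\circ\geq x)}{\bP(x)}\Big|\leq C\Big(x^{2+\rho}\ve_m^\rho+x^2(\delta_m^2+\gamma_m)+(1+x)\tau_m\Big).
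\end{equation}
\end{theorem}

The expansion in \cite{FGLS20} is expressed through the quantity
\[
\widehat\ve_m(x,\rho)=\frac{\ve_m^{\rho(2-\rho)/4}}{1+x^{\rho(2+\rho)/4}}.
\]
It is contained in the next corollary.

\begin{corollary}\label{cor}
Let $\rho\in(0,1]$, and suppose that $\max\{\ve_m,\gamma_m,\delta_m\}\to0$ as $n\to\infty$. There is $\alpha_\rho>0$, depending only on $\rho$, such that for all large $n$ and all $0\leq x\leq\alpha_\rho\ve_m^{-1}$,
\begin{align*}
\Big|\ln\frac{\PP(\pm W_n^\circ\geq x)}{\bP(x)}\Big|\leq C\Big(&x^{2+\rho}\ve_m^\rho+x^2\big(\delta_m^2+\gamma_m|\ln\gamma_m|\big)\\
&+(1+x)\big(\delta_m+\gamma_m|\ln\gamma_m|+\widehat\ve_m(x,\rho)\big)\Big).
\end{align*}
Furthermore,
\begin{equation}\label{equiv}
\frac{\PP(\pm W_n^\circ\geq x)}{\bP(x)}=1+o(1)
\end{equation}
uniformly for $0\leq x=o\big(\min\{\ve_m^{-\rho/(2+\rho)},\,\delta_m^{-1},\,\gamma_m^{-1/2}\}\big)$.
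\end{corollary}

\begin{remark}
We compare this with Theorem 2.1 of \cite{FGLS20}.
\begin{enumerate}
\item Both parts of that theorem follow. Their right-hand sides consist of the one above and further nonnegative terms, involving $m/n$ and either $\ve_m^\rho$ or $\ve_m|\ln\ve_m|$. Their range is further restricted by $x\leq\alpha_\rho\sqrt{n/m}$.
\item The range given there for \eqref{equiv} has $(\gamma_m|\ln\gamma_m|)^{-1/2}$ in place of $\gamma_m^{-1/2}$.
\item ``Large $n$'' means only that $\ve_m,\gamma_m,\delta_m$ lie below a threshold depending on $\rho$. This is implicit in \cite{FGLS20}, whose proof uses their smallness throughout.
\end{enumerate}
\end{remark}

\section{Applications}\label{sec3}

We illustrate the wider range in \eqref{equiv} with the $\phi$-mixing type sequences of \cite[Section 3.1]{FGLS20}, for which the range found there is $o(n^{1/14}/\sqrt{\ln n})$. Implied constants in this section may depend on the sequence.

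\begin{proposition}
Suppose that $X_0$ is bounded, that
\[
\|\EE[X_i|\FF_0]\|_\infty+\sup_{j\geq i}\|\EE[X_iX_j|\FF_0]-\EE X_iX_j\|_\infty=O(i^{-3/2}),
\]
and that $\sigma^2=\sum_{j\in\mathbb Z}\EE X_0X_j>0$. With $m=\lfloor n^{2/7}\rfloor$, relation \eqref{equiv} holds uniformly for $0\leq x=o(n^{1/14})$.
\end{proposition}

\noindent\emph{Proof.} The norms $\|\EE[S_l|\FF_0]\|_\infty$ are bounded, so $\gamma_m=O(m^{-1/2})$. For $1\leq i\leq j$ we have $\|\EE[X_iX_j|\FF_0]-\EE X_iX_j\|_\infty=O(j^{-3/2})$. This is the assumption if $i\geq j/2$, and otherwise follows by conditioning $X_j$ on $\FF_i$. Also
\[
|\EE S_m^2-m\sigma^2|\leq2\sum_{j\geq1}\min\{j,m\}|\EE X_0X_j|=O(m^{1/2}).
\]
Hence $\delta_m^2=O(m^{-1/2})$. With $\rho=1$, the bound $|S_m|^3\leq m\|X_0\|_\infty S_m^2$ gives $\ve_m=O(m/\sqrt n)$. Now apply Corollary \ref{cor}. \hfill$\Box$

\section{Proofs of Theorems}\label{sec4}

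We use two textbook inequalities. Esseen's smoothing inequality \cite[Section XVI.3]{Fe71} states that, for a centered variable $Y$ and any $t_0>0$,
\begin{equation}\label{esseen}
\sup_y|\PP(Y\leq y)-\Phi(y)|\leq C\int_0^{t_0}\big|\EE e^{\mathrm itY}-e^{-t^2/2}\big|\frac{dt}t+\frac C{t_0}.
\end{equation}
The Azuma--Hoeffding inequality \cite{A67} states that a sum $D$ of $l$ martingale differences, each of modulus at most $a$, satisfies $\EE e^{tD}\leq e^{t^2la^2/2}$ for all real $t$.

Let $\varphi=\Phi'$. The usual bound on Mills' ratio, $\varphi(y)\leq(1+y^+)\bP(y)$, controls the derivative of $\ln\bP$. For $x,w\geq0$ and $z=1+x$ it gives
\begin{equation}\label{mills}
e^{-x^2/2}\leq3z\bP(x),\qquad \frac{\bP(x-w)}{\bP(x)}\leq e^{zw},\qquad \frac{\bP(x+w)}{\bP(x)}\geq e^{-(z+w)w}.
\end{equation}

\subsection{Preliminary lemmas}

Let $\xi_1,\dots,\xi_k$ be martingale differences for a filtration $(\GG_j)_{j\geq0}$, and write $\EE_j=\EE[\,\cdot\,|\GG_j]$. Assume that, for each $j$,
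\begin{description}
\item[(C1)] $k\,\EE_{j-1}|\xi_j|^{2+\rho}\leq\ve^\rho$;
\item[(C2)] $|k\,\EE_{j-1}\xi_j^2-1|\leq\delta^2$.
\end{description}
Condition (C2) is stronger than its counterpart in \cite{FGLS19}, but it is what the definition of $\delta_m$ provides. Fix $x\geq0$ and put
\[
M=\sum_{j=1}^k\xi_j,\qquad U=\Big(\sum_{j=1}^k\xi_j^2\Big)^{1/2},\qquad z=1+x,\qquad\theta=\delta^2+(z\ve)^\rho.
\]
In Lemmas \ref{tilt}--\ref{mart} we assume that $\theta$ is below a sufficiently small absolute constant. Jensen's inequality gives $(1-\delta^2)^{1+\rho/2}k^{-\rho/2}\leq\ve^\rho$. Thus $\ve>0$ and
\begin{equation}\label{jensen}
k^{-\rho/2}\leq2\ve^\rho,\qquad z^2/k\leq(2\theta)^{2/\rho}\leq2\theta.
\end{equation}

For $0\leq\lambda\leq4z$, let $\zeta_j=\xi_j-\lambda\xi_j^2/2$ and define a probability measure by
\[
d\PP^\lambda=\prod_{j=1}^k\frac{e^{\lambda\zeta_j}}{\mu_j}\,d\PP,\qquad \mu_j=\EE_{j-1}e^{\lambda\zeta_j}.
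\]
For $\GG_j$-measurable $F$ we have $\EE^\lambda_{j-1}F=\EE_{j-1}[Fe^{\lambda\zeta_j}]/\mu_j$. The variables $\eta_j=\zeta_j-\EE^\lambda_{j-1}\zeta_j$ are martingale differences under $\PP^\lambda$. Put $Y_\lambda=\sum_{j=1}^k\eta_j$.

\begin{lemma}\label{tilt}
There is an absolute constant $K\geq1$ such that, for $0\leq\lambda\leq4z$,
\begin{gather}
|Y_\lambda-M+\lambda(1+U^2)/2|\leq Kz\theta,\label{Y}\\
\frac{d\PP}{d\PP^\lambda}=e^{-\lambda M+\lambda^2U^2/2+O(z^2\theta)}=e^{-\lambda Y_\lambda-\lambda^2/2+O(z^2\theta)},\label{dens}\\
k\,\EE^\lambda_{j-1}\eta_j^2=1+O(\theta),\qquad k\,\EE^\lambda_{j-1}|\eta_j|^{2+\rho}=O(\ve^\rho),\label{eta}\\
\PP^\lambda(|U^2-1|\geq t)\leq \frac{C(z\ve)^\rho}{(\lambda t)^2}\qquad\text{if }\lambda>0\text{ and }t\geq K\theta.\label{cheb}
\end{gather}
\end{lemma}

\noindent\emph{Proof.} Let $g(y)=e^{y-y^2/2}$, so that $e^{\lambda\zeta_j}=g(\lambda\xi_j)$. Use Taylor's formula for $|y|\leq1$, and the boundedness of $(1+|y|)^3g(y)$ for $|y|>1$. This gives, for all real $y$,
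\begin{gather*}
g(y)=1+y+O(|y|^{2+\rho}),\qquad(1-y/2)g(y)=1+y/2+O(|y|^{1+\rho}),\\
|1-y/2|^{2+\rho}g(y)=O(1),\qquad p(y)g(y)=p(0)+O(|y|^\rho),
\end{gather*}
where $p(y)$ is any of $1$, $(1-y/2)^2$ and $y^2$. Take $y=\lambda\xi_j$, so that $\zeta_j=(1-y/2)\xi_j$, and apply (C1) and (C2). The first expansion gives $\mu_j=1+O(z^2\theta/k)$. By \eqref{jensen}, $1/\mu_j=1+O(\theta)$ and $\prod_j\mu_j=e^{O(z^2\theta)}$. The other expansions then give
\begin{align*}
k\,\EE^\lambda_{j-1}\zeta_j&=\lambda/2+O(z\theta),& k\,\EE^\lambda_{j-1}\xi_j^2&=1+O(\theta),\\
k\,\EE^\lambda_{j-1}\zeta_j^2&=1+O(\theta),& k\,\EE^\lambda_{j-1}[\lambda^2\xi_j^4]&=O((z\ve)^\rho),\\
k\,\EE^\lambda_{j-1}|\zeta_j|^{2+\rho}&=O(\ve^\rho).
\end{align*}
The left column yields \eqref{Y}, and hence \eqref{dens}. It also yields \eqref{eta}, because $k(\EE^\lambda_{j-1}\zeta_j)^2=O(z^2/k)=O(\theta)$.

By the right column, $U^2-1=D+O(\theta)$, where $D=\sum_j(\xi_j^2-\EE^\lambda_{j-1}\xi_j^2)$. Orthogonality gives $\EE^\lambda D^2\leq C(z\ve)^\rho/\lambda^2$. If $K$ is large, then $|U^2-1|\geq t\geq K\theta$ forces $|D|\geq t/2$. So \eqref{cheb} is Chebyshev's inequality. \hfill$\Box$

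\begin{lemma}\label{BE}
For $0\leq\lambda\leq4z$,
\[
\Delta_\lambda:=\sup_y|\PP^\lambda(Y_\lambda\leq y)-\Phi(y)|\leq C\big(\theta|\ln\theta|+\ve^{\rho/2}\big).
\]
\end{lemma}

\noindent\emph{Proof.} Fix $0<t\leq\sqrt k$ and put
\[
f_j=\EE^\lambda e^{\mathrm it(\eta_1+\dots+\eta_j)},\qquad q=e^{-t^2/(2k)},\qquad\beta=\frac{t^2}k\big(\theta+(t\ve)^\rho\big).
\]
Since $|e^{\mathrm iy}-1-\mathrm iy+y^2/2|\leq|y|^{2+\rho}$, we get from \eqref{eta}
\[
\EE^\lambda_{j-1}e^{\mathrm it\eta_j}=1-\frac{t^2}{2k}+O(\beta)=q+O(\beta).
\]
The last step uses $t^2/k\leq(t^2/k)^{\rho/2}\leq2(t\ve)^\rho$. As $q$ is not random, $|f_j-qf_{j-1}|\leq C\beta$. Since $f_0=1$ and $1-q\geq t^2/(4k)$,
\[
|f_k-e^{-t^2/2}|\leq C\beta\sum_{j=0}^{k-1}q^j\leq C\min\{t^2,1\}\big(\theta+(t\ve)^\rho\big).
\]
Take $t_0=1/(\theta+\ve^{\rho/2})$, which lies in $[1,\sqrt k]$ by \eqref{jensen}. Then \eqref{esseen} gives $\Delta_\lambda\leq C\big(\theta(1+\ln t_0)+\ve^\rho t_0+1/t_0\big)$, and the lemma follows. \hfill$\Box$

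\medskip
The next lemma is the martingale estimate with an additive margin $u$.

\begin{lemma}\label{mart}
Let $0\leq u\leq z$ and $R=z^2\theta+z\big(\theta|\ln\theta|+\ve^{\rho/2}+u\big)$. Then
\[
e^{-CR}\,\bP(x)\leq\PP(M>xU+u)\leq\PP(M\geq xU-u)\leq e^{CR}\,\bP(x).
\]
\end{lemma}

\noindent\emph{Proof.} By Lemma \ref{BE}, $z\Delta_\lambda=O(R)$, and $\Delta_\lambda\leq1/8$ because $\theta$ is small. For a standard normal variable $G$ and real $a$,
\begin{equation}\label{gauss}
\EE\big[e^{-\lambda G-\lambda^2/2};\,G>a\big]=\bP(\lambda+a).
\end{equation}

\emph{Lower bound.} Take $\lambda=x+2u+2Kz\theta\in(0,4z]$. If $Y_\lambda>0$, then by \eqref{Y},
\[
M>\frac\lambda2(1+U^2)-Kz\theta\geq xU+\frac{\lambda-x}2-Kz\theta=xU+u.
\]
Define $a$ by $\Phi(a)=1/2+2\Delta_\lambda$. Then $0\leq a\leq1$, $a=O(\Delta_\lambda)$, and
\[
\PP^\lambda(0<Y_\lambda\leq y)\geq\big(\Phi(y)-\Phi(a)\big)^+=\PP(a<G\leq y),\qquad y>0.
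\]
Integrating against $\lambda e^{-\lambda y}dy$ gives $\EE^\lambda[e^{-\lambda Y_\lambda};Y_\lambda>0]\geq\EE[e^{-\lambda G};G>a]$. Hence, by \eqref{dens} and \eqref{gauss},
\[
\PP(M>xU+u)\geq\PP(Y_\lambda>0)\geq e^{-Cz^2\theta}\,\bP(\lambda+a).
\]
The number $w=\lambda+a-x$ satisfies $0\leq w\leq4z$ and $zw=O(R)$. The lower bound now follows from \eqref{mills}.

\emph{Upper bound.} Put $A=\{M\geq xU-u\}$ and $r=2K\theta+(\ve^{\rho/2}/z)^{1/2}$. We split $A$ according to the value of $U$.

(a) \emph{The case $|U-1|\leq r$.} Take $\lambda=x$. As $(1+U^2)/2=U+(U-1)^2/2$, inequality \eqref{Y} shows that on this part of $A$,
\[
Y_x\geq-w,\qquad\text{where }w=u+xr^2/2+Kz\theta\text{ satisfies }zw=O(R).
\]
The function $e^{-xy}\mathbf 1_{\{y\geq-w\}}$ takes values in $[0,e^{xw}]$, and its upper level sets are intervals. So its integrals against the $\PP^x$-law of $Y_x$ and the law of $G$ differ by at most $2\Delta_xe^{xw}$. By \eqref{dens}, \eqref{gauss} and \eqref{mills},
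\[
\PP(A,\,|U-1|\leq r)\leq e^{Cz^2\theta}\big(\bP(x-w)+2\Delta_xe^{xw-x^2/2}\big)\leq e^{CR}\,\bP(x).
\]

(b) \emph{The case $|U-1|>r$, $U\geq1/2$.} These values are covered by the intervals
\[
I=\big\{v\geq1/2:\ r+i/z<\pm(v-1)\leq r+(i+1)/z\big\},\qquad i=0,1,2,\dots
\]
Given a nonempty such $I$, pick $v\in I$ and take $\lambda=z/v\leq2z$. If $U\in I$, then $|U-v|\leq1/z\leq1$, and therefore
\[
|\lambda U-x|\leq3,\qquad|U^2-1|=|U-1|(U+1)\geq(r+i/z)v\geq K\theta.
\]
On $A\cap\{U\in I\}$, the first inequality gives
\[
\lambda M-\frac{\lambda^2U^2}2\geq\frac{x^2}2-\frac{(\lambda U-x)^2}2-\lambda u\geq\frac{x^2}2-\frac92-2zu.
\]
The second allows us to use \eqref{cheb} with $t=(r+i/z)v$, for which $\lambda t=rz+i$. So, by \eqref{dens},
\[
\PP(A,\,U\in I)\leq Ce^{CR-x^2/2}\,\PP^\lambda(U\in I)\leq Ce^{CR-x^2/2}\frac{(z\ve)^\rho}{(rz+i)^2}.
\]
Since $(rz)^2\geq z\ve^{\rho/2}$ and $\sum_{i\geq1}i^{-2}<2$, the last fraction has sum at most $\ve^{\rho/2}+2\theta$ over $i\geq0$. By \eqref{mills}, this case contributes at most $CRe^{CR}\,\bP(x)$.

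(c) \emph{The case $U<1/2$.} Let $h=x^2+1/\ve$, so that $\delta^2+h^{\rho/2}\ve^\rho\leq\theta+\sqrt\theta\leq1/4$. From $e^{-y}\leq1-y+y^{1+\rho/2}$, $y\geq0$, we get $\EE_{j-1}e^{-h\xi_j^2}\leq1-3h/(4k)\leq e^{-3h/(4k)}$. Hence
\[
\PP(U<1/2)\leq e^{h/4}\,\EE e^{-hU^2}\leq e^{-h/2}\leq\ve e^{-x^2/2}\leq3R\,\bP(x).
\]
Adding the three contributions and using $1+CR\leq e^{CR}$ proves the upper bound. \hfill$\Box$

\medskip
The last lemma concerns the stationary sequence. From now on,
\[
\GG_j=\FF_{jm},\qquad s_j=\frac{S_j^\circ}{\sigma\sqrt{km}}\quad(j\geq1),\qquad B=\sum_{j=1}^k\EE_{j-1}s_j.
\]
Put $a_l=\|\EE_0[s_1+\dots+s_l]\|_\infty$, so that $\gamma_m=\sqrt k\sum_{l\geq1}l^{-3/2}a_l$. By stationarity, $\|\EE_i[s_{i+1}+\dots+s_{i+l}]\|_\infty=a_l$ for all $i\geq0$.

\begin{lemma}\label{drift}
If $\gamma_m<\infty$, then $\PP\big(|B|>18\gamma_m(1+y)\big)\leq2e^{-y^2/2}$ for all $y\geq0$.
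\end{lemma}

\noindent\emph{Proof.} We may assume $a_1>0$, since otherwise $B=0$. Below, $N$ runs through $1,2,4,8,\dots$ Removing the last $j$ terms from $s_1+\dots+s_{l+j}$ shows that $a_l\leq a_{l+j}+a_j$. Averaging over $1\leq j\leq N$ gives
\[
\max_{l\leq N}a_l\leq a_N^*:=\frac2N\sum_{j\leq2N}a_j.
\]
Put $w_N=2a_N^*\sqrt{k/N}$. Summing a geometric series, we find
\[
w:=\sum_Nw_N=4\sqrt k\sum_{j\geq1}a_j\sum_{N\geq j/2}N^{-3/2}\leq18\gamma_m.
\]

Cut $\{1,\dots,k\}$ into consecutive groups of length $N$, the last possibly shorter, and condition each group on its past:
\[
B_N=\sum_{0\leq i<k/N}\EE_{iN}Z_{N,i},\qquad Z_{N,i}=\sum_{iN<j\leq\min\{(i+1)N,\,k\}}s_j.
\]
Then $B_1=B$. If $L$ is the power of two in $[k,2k)$, then $|B_L|\leq a_k\leq w_L\leq w$. Moreover,
\[
B_N-B_{2N}=\sum_{i<k/N,\ i\text{ odd}}\big(\EE_{iN}Z_{N,i}-\EE_{(i-1)N}Z_{N,i}\big)
\]
is a sum of at most $k/N$ martingale differences, each bounded by $2a_N^*$. The inequalities of H\"older and Azuma--Hoeffding give, for real $t$,
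\[
\EE e^{t(B-B_L)}\leq\prod_{N<L}\Big(\EE e^{t(w/w_N)(B_N-B_{2N})}\Big)^{w_N/w}\leq e^{t^2w^2/2}.
\]
By Markov's inequality, $\PP(|B-B_L|>wy)\leq2e^{-y^2/2}$. \hfill$\Box$

\subsection{Proof of Theorem \ref{main}}

Replacing $X_0$ by $-X_0$ does not change $\ve_m$, $\delta_m$ or $\gamma_m$, so it suffices to treat the plus sign. Let $\xi_j=s_j-\EE_{j-1}s_j$. By stationarity, (C2) holds with $\delta=\delta_m$. Since $n\leq2km$,
\[
k\,\EE_{j-1}|\xi_j|^{2+\rho}\leq8k\,\EE_{j-1}|s_j|^{2+\rho}\leq8\Big(\frac n{km}\Big)^{\rho/2}\ve_m^\rho\leq12\ve_m^\rho.
\]
So (C1) holds with $\ve^\rho=12\ve_m^\rho$, and $\theta\leq c^2+12c$ is small if $c$ is.

We have $W_n^\circ=(M+B)/V$, where $V=(\sum_{j=1}^ks_j^2)^{1/2}$. The triangle inequality in $\mathbb R^k$ gives $|V-U|\leq\sqrt k\,a_1\leq\gamma_m$. Apply Lemma \ref{drift} with $y=2z+\sqrt{2|\ln\gamma_m|}$. Outside an event of probability at most $2\gamma_me^{-2z^2}$,
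\[
|B|+x|V-U|\leq u:=18\gamma_m(1+y)+x\gamma_m=O\big(z\gamma_m+\gamma_m|\ln\gamma_m|^{1/2}\big).
\]
If $\gamma_m=0$, this holds almost surely with $u=0$. Outside the exceptional event,
\[
M>xU+u\quad\Longrightarrow\quad W_n^\circ\geq x\quad\Longrightarrow\quad M\geq xU-u.
\]
These implications hold for any value of $0/0$, because $V=0$ forces $M+B=0$.

By taking $c$ small, we can make $u/z$ and $R/z^2$ as small as we wish. Thus Lemma \ref{mart} applies, and its exponent satisfies $CR\leq z^2$. Since $\bP(x)\geq\int_x^z\varphi\geq\varphi(z)\geq e^{-z^2}/2$, the exceptional event has probability at most $4\gamma_me^{-CR}\,\bP(x)$. Therefore
\[
(1-4\gamma_m)e^{-CR}\leq\frac{\PP(W_n^\circ\geq x)}{\bP(x)}\leq(1+4\gamma_m)e^{CR}.
\]
As $\gamma_m\leq u\leq R$, the logarithm of this ratio is $O(R)$.

It remains to bound $R$. From $\max\{\delta^2,\ve^\rho\}\leq\theta<1$ and $z^\rho|\ln\ve^\rho|\leq z^{2\rho}+|\ln\ve^\rho|^2$, we obtain
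\[
\theta|\ln\theta|\leq\delta^2|\ln\delta^2|+z^\rho\ve^\rho|\ln\ve^\rho|\leq2\delta^2|\ln\delta|+z\theta+C\ve^{\rho/2}.
\]
Hence $R\leq C\big(z^{2+\rho}\ve_m^\rho+z^2(\delta_m^2+\gamma_m)+z\tau_m\big)$. This gives \eqref{bound}, because $z=1+x$ and $\ve_m^\rho+\delta_m^2+\gamma_m\leq\tau_m$. \hfill$\Box$

\subsection{Proof of Corollary \ref{cor}}

We may assume $c\leq1/e$. Let $\alpha_\rho=c^{1/\rho}/2$, and let $n$ be so large that $\ve_m\leq\alpha_\rho$ and $\delta_m,\gamma_m\leq c$. Then Theorem \ref{main} applies for $0\leq x\leq\alpha_\rho\ve_m^{-1}$. Also $\delta_m^2|\ln\delta_m|\leq\delta_m$ and $\gamma_m\leq\gamma_m|\ln\gamma_m|^{1/2}\leq\gamma_m|\ln\gamma_m|$.

Only the term $(1+x)\ve_m^{\rho/2}$ of \eqref{bound} is left. Put $\ell=x^{2+\rho}\ve_m^\rho$, so that
\[
\widehat\ve_m(x,\rho)=\frac{\ve_m^{\rho/2}}{\ve_m^{\rho^2/4}+\ell^{\rho/4}}.
\]
If $\ell\leq1$, then $\ve_m^{\rho/2}\leq2\widehat\ve_m(x,\rho)$. If $\ell>1$, then $x>1$ and $(1+x)\ve_m^{\rho/2}\leq2\sqrt\ell\leq2\ell$. This proves the inequality.

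Finally, in the range stated for \eqref{equiv}, we have $x\ve_m\to0$ and every term on the right of \eqref{bound} tends to zero uniformly. \hfill$\Box$

\end{document}
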